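# Optimality of the Lepin exponents for self-similar blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $u_t=\Delta u+u^p$ has no nonconstant positive radial backward self-similar profile at the Lepin exponent $p=1+6/(N-10)$, the only exponent for which this question was open. We also prove the conjecture of Iagar, Muñoz and Sánchez that their generalized Lepin exponents for $u_t=\Delta u+|x|^\sigma u^p$ are optimal, for both signs of $\sigma$. The same argument treats $u_t=\Delta u+e^u$ for $N\ge10$. It also gives nonexistence of peaking solutions for porous medium diffusion, which partly answers a question of Galaktionov and Vázquez. The proof uses an explicit barrier for a three-dimensional quadratic system.

## 1. Introduction

### 1.1. Setting

Let $N\ge3$, $\sigma>-2$ and $p>m\ge1$. The equation
$$u_t=\Delta u^m+|x|^\sigma u^p$$
has the solution $u=(-t)^{-\alpha}f(|x|(-t)^{-\beta})$, $t<0$, when
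$$(f^m)''+\frac{N-1}{r}(f^m)'-\alpha f-\beta rf'+r^\sigma f^p=0,\tag{1.1}$$
where
$$\alpha=\frac{\sigma+2}{\sigma(m-1)+2(p-1)},\qquad \beta=\frac{p-m}{\sigma(m-1)+2(p-1)}.$$
A *profile* is a solution $f\in C[0,\infty)\cap C^2(0,\infty)$ of (1.1) that is positive on $[0,\infty)$ and satisfies $rf'(r)\to0$ as $r\to0$. No condition is imposed at infinity.

Put
$$\mu=\frac{m(\sigma+2)}{p-m},\qquad a=N-2-2\mu,\qquad \nu=\frac{m-1}{m},$$
$$\chi(\lambda)=\lambda^2-a\lambda+(\sigma+2)(a+\mu).$$
Then $\nu\beta\mu=(m-1)\alpha=1-2\beta$.

The Sobolev supercritical range $p>p_S$ is the range $a>0$. There the equation has the singular steady state
$$U(r)=C_*r^{-\mu/m},\qquad C_*^{p-m}=\mu(a+\mu).$$
A profile is *peaking* if $\lim_{r\to\infty}f/U\in(0,1)$. Such profiles give solutions that can be continued after blow-up [5, 10].

The Joseph–Lundgren range $p\ge p_{JL}$ is the range in which $\chi$ has positive real roots. We write $\gamma$ for the smaller root. In this range $a\ge4(\sigma+2)$. Moreover $\chi(\sigma+2)=(\sigma+2)(\sigma+2+\mu)>0$ for every $p$. Hence $\gamma>\sigma+2$, and
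$$\lambda>\sigma+2,\ \ \chi(\lambda)\le0\quad\Longrightarrow\quad p\ge p_{JL},\ \ \gamma\le\lambda.\tag{1.2}$$

### 1.2. Previously known results

**The case $m=1$, $\sigma=0$.** Bounded nonconstant profiles exist for $p_S<p<p_L$, where $p_L=1+6/(N-10)$ if $N\ge11$ and $p_L=\infty$ otherwise. See Lepin [12] and the references in [15]. Mizoguchi [13] proved that there are no nonconstant profiles for $p>p_L$. The case $p=p_L$ was claimed in [14], but Poláčik and Quittner [15] point out that this proof is not complete. They show that there are at most finitely many profiles at $p=p_L$. The endpoint is still listed as open in [10] (October 2026).

**The case $m=1$, $\sigma\ne0$.** Filippas and Tertikas [4] treated $p<p_{JL}$. For $p>p_{JL}$, Iagar, Muñoz and Sánchez [8] constructed bounded nonconstant profiles in three cases:

- $\sigma\ge2$;
- $0<\sigma<2$ and $p<p_L(\sigma)$;
- $-2<\sigma<0$, $N\ge 2(2-\sigma)/(\sigma+2)$ and $p<\overline{p_L}(\sigma)$.

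Here
$$p_L(\sigma)=1+\frac{(\sigma+2)(6-\sigma)}{[(2-\sigma)(N-2)-16]_+},\qquad \overline{p_L}(\sigma)=1+\frac{4-\sigma^2}{[-\sigma(N-2)-4]_+}.$$
On numerical evidence, they conjectured nonexistence for $p\ge p_L(\sigma)$ and $p\ge\overline{p_L}(\sigma)$ respectively. These two conditions are equivalent to $\chi(4)\le0$ and $\chi(2)\le0$.

**The case $m>1$.** For $\sigma=0$, Galaktionov and Vázquez [5, 6] constructed peaking profiles and asked whether their Lepin-type exponent is optimal. Iagar and Sánchez [9] showed that nonconstant profiles that are not peaking exist for all $p>m$. Iagar, Sánchez and Sarrión-Pedralva [10] obtained ranges of existence of peaking profiles for general $\sigma$. They conjecture nonexistence outside these ranges and leave it open.

### 1.3. New results

**Theorem 1.** *Let $m=1$ and $p\ge p_{JL}$.*

1. *If $\sigma=0$ and $\gamma\le4$, the only profile is the constant $(p-1)^{-1/(p-1)}$. This includes $p=p_L$.*
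2. *If $\sigma>0$ and $\gamma\le4$, there is no profile. This includes all $p\ge p_L(\sigma)$ with $0<\sigma<2$.*
3. *If $\sigma<0$ and $\gamma\le2$, there is no bounded profile. This includes all $p\ge\overline{p_L}(\sigma)$.*

*Consequently, for $p>p_{JL}$, a bounded nonconstant profile exists if and only if $\gamma>4$ (when $\sigma\ge0$) or $\gamma>2$ (when $\sigma<0$).*

The main step is the following result, which also covers nonlinear diffusion.

**Theorem 2.** *Let $p\ge p_{JL}$ and $\beta\gamma\le2$, and let $f$ be a profile. Assume one of the following:*

- **(a)** $m=1$;
- **(b)** $m>1$, $\sigma\le0$, *and $f$ is nonincreasing;*
- **(c)** $1<m\le2$ *and* $\nu a\le\min\{4,1/\beta\}$.

*Then $\alpha f+\beta rf'>0$, that is, $u_t>0$. The ratio $f/U$ increases strictly to a limit in $(1,\infty]$. In particular, $f$ is not peaking.*

For $\sigma=0$ and $N\ge11$, the Galaktionov–Vázquez exponent is
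$$p_{GV}=1+\frac{3m+\sqrt{(m-1)^2(N-10)^2+2(m-1)(5m-4)(N-10)+9m^2}}{N-10}.$$
Let $m_2=1+1/\sqrt{N-1}$. Put $p^\sharp=p_{GV}$ if $m\le m_2$, and $p^\sharp=p_{JL}$ if $m>m_2$. Peaking profiles exist for $p_S<p<p^\sharp$ by [5], as corrected in [10].

**Corollary 3.** *Let $\sigma=0$, $m>1$ and $N\ge11$.*

1. *For $p\ge p^\sharp$ there is no nonincreasing peaking profile.*
2. *If $m\le m_2$, there is $\varepsilon>0$ such that no peaking profile exists for $p_{GV}\le p<p_{GV}+\varepsilon$. Thus the existence interval $(p_S,p_{GV})$ cannot be extended.*
3. *If $m\le (N-2)/(N-4)$, no peaking profile exists for any $p\ge p_{GV}$.*

For $m>1$ we do not prove the whole conjecture of [10]. The cases outside (b) and (c) remain open.

The profile equation for $u_t=\Delta u+e^u$ is
$$w''+\Big(\frac{N-1}r-\frac r2\Big)w'+e^w-1=0,\qquad w'(0)=0.\tag{1.3}$$
For $3\le N\le9$ it has solutions such that $w+2\log r$ has a finite limit at infinity [3, 11].

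**Theorem 4.** *If $N\ge10$, every solution $w\not\equiv0$ of (1.3) on $[0,\infty)$ satisfies $rw'(r)\to-\infty$. In particular, there is no solution with $w+2\log r$ bounded at infinity.*

### 1.4. Method

We use an idea from the work of Iagar, Muñoz and Sánchez [7] on extinction profiles in fast diffusion. They write the profile equation as a quadratic system in $\mathbb R^3$. At the Sobolev exponent this system has an explicit orbit. The cylinder over that orbit separates the trajectories that are regular at $r=0$ from those with the required decay at infinity.

We use the same variables, up to affine changes. At the Lepin exponent the explicit object is a polynomial solution of the equation linearized at $U$. It defines a surface that is invariant only for the linearized flow. The new ingredient is a set of nonlinear corrections that turn this surface into a global strict barrier, even at the critical exponent.

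## 2. The quadratic system

Fix $\ell>0$, let $s=\ell^{-1}\log r$, and put
$$X=\frac{\ell\beta}{m}r^2f^{1-m},\qquad Y=-1-\frac{\beta rf_r}{\alpha f},\qquad Z=\frac{\ell}{\mu}r^{\sigma+2}f^{p-m},$$
$$A=\ell a,\qquad k=\ell\mu,\qquad h=\ell(\sigma+2),\qquad \omega=k+h,\qquad \theta=\ell/\beta .$$
From now on primes denote $d/ds$. Equation (1.1) becomes
$$Y'=kY^2+(X-A)Y+Z-A-k,\qquad Z'=-hYZ,\tag{2.1}$$
$$X'=X(\theta+\nu kY).\tag{2.2}$$
Note that $\theta-\nu k=2\ell$. A profile gives a solution on all of $\mathbb R$ with
$$X,Z>0,\qquad (X,Y,Z)\to(0,-1,0)\quad\text{as }s\to-\infty.\tag{2.3}$$
We have $Z=(A+k)(f/U)^{p-m}$, and $Y<0$ is equivalent to $u_t>0$.

Throughout, we write
$$V=Y',\qquad E=-Y.$$
By (2.1) and (2.3), $V\to0$ as $s\to-\infty$. Differentiating (2.1) gives
$$V'=(X-A+2kY)V+Y(X'-hZ).\tag{2.4}$$
Eliminating $Z$ by (2.1), we obtain
$$V'=\big(X-A+(2k-h)Y\big)V+Y\big[X'+hXY-h(A+k+AY-kY^2)\big].\tag{2.5}$$

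For $\lambda\in\mathbb R$ define
$$\xi_\lambda=V+\lambda Y+hY^2,\qquad \psi(\lambda)=\lambda^2-A\lambda+h(A+k)=\ell^2\chi(\lambda/\ell).$$
Substituting $V=\xi_\lambda-\lambda Y-hY^2$ in (2.5) yields
$$\xi_\lambda'=\big(X-A+\lambda+(2k+h)Y\big)\xi_\lambda+Y\big[X'-\lambda X-\psi(\lambda)-\omega Y(2\lambda+hY)\big].\tag{2.6}$$

## 3. The barrier

In this section we assume
$$A\ge4,\qquad k\ge0,\qquad h(A+k)=2(A-2).\tag{3.1}$$
This says that $2$ is the smaller root of $\psi$, and it holds when $\ell=2/\gamma$. We do not use (2.2). Instead $X$ is any $C^1$ function, and we put
$$d=X'-X.$$

**Proposition 5.** *Let $(X,Y,Z)$ satisfy (2.1) and (2.3) on $\mathbb R$, and let (3.1) hold. Assume:*

- **(H1)** *$d\ge0$ wherever $Y\ge0$;*
- **(H2)** *if $Y$ has a first zero $s_0$ and $X(s_0)<A$, then $d\ge kY$ on $(-\infty,s_0]$.*

*Then either $Y<0$ on $\mathbb R$, or $k=0$ and $Y\to+\infty$ as $s\to\infty$.*

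### 3.1. Identities

Put $K=A-3\ge1$. Then $\psi(1)=K$ and $h(A+k)=2K+2$. Write $\xi=\xi_1=V+Y+hY^2$. Where $\xi>0$, define
$$\tau=\frac Y\xi,\qquad W=X-K-K\tau,\qquad \Gamma=\omega\tau Y(2+hY),\qquad D=2\omega Y-\Gamma .$$
When $d=0$, the linearization of (2.1) at $Y=0$, $Z=A+k$ has a solution with $Y=(X-K)/X^2$. Its small multiples satisfy $W=0$ to leading order. This is the surface mentioned in §1.4.

From (2.6) and $V/\xi=1-\tau(1+hY)$ we get, in turn,
$$\xi'/\xi=W+D+\tau d-2-hY,\tag{3.2}$$
$$\tau'=1+\tau-\tau(W+D+\tau d),\tag{3.3}$$
$$W'=W+d+K\tau(W+D+\tau d).$$

The main correction is the term $M$ defined by
$$q=\frac{2\omega\xi}{K},\qquad \rho=\frac1{1+q},\qquad M=3q\rho=3(1-\rho).$$
We have
$$0<M<3,\qquad M\rho\le\tfrac34,\qquad 2\omega Y=qK\tau,\tag{3.4}$$
$$M_0:=M+M\rho(2-M)=M(1-\rho+3\rho^2)>0.$$
Let $H=W-M$. Since $M'=M\rho\,\xi'/\xi$,
$$H'=W+M\rho(2+hY)+(K\tau-M\rho)(W+D)+d\,\big[1+\tau(K\tau-M\rho)\big].\tag{3.5}$$

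Suppose that $Y$ has a zero, and let $s_0$ be the first one. If $V(s_0)=0$, then $(Y,Z)(s_0)=(0,A+k)$. Uniqueness for (2.1) then gives $Y\equiv0$, contrary to (2.3). Hence
$$\xi(s_0)=V(s_0)>0.$$
We show that regularity at the origin forces $H(s_0)>0$, and that $H(s_0)>0$ forces $Y\to+\infty$.

### 3.2. Before the first zero

**Lemma 6.** $H(s_0)>0$.

*Proof.* Suppose $H(s_0)\le0$. Then $X(s_0)\le K+M<A$, so (H2) gives $d\ge-kE$ on $(-\infty,s_0]$. On this interval $E\ge0$. Where $\xi>0$, put
$$G=H-kE,\qquad \eta=-\tau=E/\xi .$$

*Claim 1. If $s\le s_0$, $\xi>0$, $V\ge0$ and $G=0$, then $G'>0$.*

Let $v=V/\xi=1+\eta-hE\eta\ge0$ and $\Lambda=K\eta+M\rho$. Then $W=M+kE$ and $-D=\omega E(1+\eta+v)$. By (3.5),
$$G'=M+kE+M\rho(2-hE)+\Lambda\big[\omega E(1+\eta+v)-M-kE\big]+d(1+\eta\Lambda)+kV.$$
Using $d\ge-kE$, $V\ge0$ and $\omega-k=h$, we get
$$
\begin{aligned}
G'&\ge M+M\rho(2-hE)+\Lambda\big[hE(1+\eta)+\omega Ev-M\big]\\
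&\ge M_0+K\eta\,\big[hE(1+\eta)+\omega Ev-M\big].
\end{aligned}\tag{3.6}
$$

Suppose first that $v\ge3/4$. Since $\omega E=qK\eta/2$, the last term of (3.6) is at least
$$\tfrac38q(K\eta)^2-3q\rho K\eta\ \ge\ -6q\rho^2=-2M\rho .$$
Hence $G'\ge M(1-3\rho+3\rho^2)>0$.

Suppose now that $v<3/4$. Then $\eta(hE-1)=1-v>1/4$, so $\omega E\ge hE>1$. By the arithmetic–geometric mean inequality,
$$hE(1+\eta)+\omega Ev\ \ge\ hE+(1+\eta-v)+v=2+(hE-1)+\eta>3>M.$$
So (3.6) again gives $G'>0$.

*Claim 2. If $s<s_0$, $\xi>0$, $G\le0$ and $V=0$, then $V'<0$.*

Here $\xi=E(hE-1)$, so $hE>1$ and $\eta=1/(hE-1)$. From $G\le0$ and $M<3$ we get
$$X(hE-1)\le(A+kE)(hE-1)-K.$$
By (2.5) and $d\ge-kE$,
$$V'=E\big[X(hE-1)-d+2K+2-hE(A+kE)\big]\le E\,(K+2-A)=-E<0.$$

*Conclusion.* The inequalities
$$\xi>0,\qquad V>0,\qquad G<0$$
hold immediately to the left of $s_0$. If $G(s_0)=0$, this uses Claim 1. Let $(s_1,s_0)$ be the maximal interval on which they hold. There, $G<0$ and $X>0$ give $K\eta<A+kE$, that is,
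$$\xi>\frac{KE}{A+kE}.\tag{3.7}$$

Suppose $s_1$ is finite. Then $E(s_1)>0$, so $\xi(s_1)>0$ by (3.7). Claim 1 excludes $G(s_1)=0$, and Claim 2 excludes $V(s_1)=0$. This contradicts maximality, so $s_1=-\infty$.

As $s\to-\infty$ we have $E\to1$ and $\xi\to h-1$. Thus (3.7) gives $(h-1)(A+k)\ge K$. But (3.1) gives $(h-1)(A+k)=K-1-k<K$, a contradiction. ∎

### 3.3. After the first zero

Put
$$J=\min\{H,\,H+D\}.$$

**Lemma 7.** *Wherever $Y>0$, $\xi>0$ and $J\ge0$, the right derivative of $J$ is at least $J/4$.*

*Proof.* It suffices to estimate $H'$ where $D\ge0$, and $(H+D)'$ where $D\le0$. Write $g=hY$. We have $\tau>0$, $\Gamma>0$ and, by (H1), $d\ge0$. By (3.4) and $K\ge1$,
$$1+K\tau-M\rho\ge\tfrac14,\qquad 1+\tau(K\tau-M\rho)\ge1+\tau^2-\tfrac34\tau>0.$$

*Case $D\ge0$.* Here $J=H$. Substituting $W=H+M$ in (3.5) and dropping nonnegative terms gives
$$H'\ge(1+K\tau-M\rho)H+M_0+M(K\tau-\rho D).$$
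Since $\rho D\le2\rho\omega Y=\rho qK\tau\le K\tau$, we get $H'\ge H/4$.

*Case $D\le0$.* Here $J=H+D$, so $W+D=J+M$. From $\Gamma=\omega(2Y^2+hY^3)/\xi$ we have
$$D'=\omega V\big(2-\tau(4+3g)\big)+\Gamma\,\xi'/\xi .$$
Adding (3.5) and using (3.2), we obtain
$$(H+D)'=(1+K\tau-M\rho+\Gamma)J+d\,\big[1+\tau(K\tau-M\rho+\Gamma)\big]+M_0+M\rho g+S,$$
where
$$S=M(K\tau+\Gamma)-2\omega Y-(1+g)\Gamma+\omega V\big(2-\tau(4+3g)\big).$$
It remains to show that $S\ge0$.

Since $\Gamma\ge2\omega Y$, (3.4) gives
$$M(K\tau+\Gamma)\ge2\omega YM(1+1/q)=6\omega Y.$$
Also $V=Y(1/\tau-1-g)$ and $\Gamma=\omega Y\tau(2+g)$. Therefore
$$\frac{S}{\omega Y}\ge\frac2\tau+2\tau(1+g)^2-2-5g .$$
The right side increases in $\tau$ for $\tau\ge1/(1+g)$. The condition $D\le0$ means $\tau\ge2/(2+g)$, and $2/(2+g)\ge1/(1+g)$. At $\tau=2/(2+g)$ the right side equals $4/(2+g)$. Hence $S>0$. ∎

### 3.4. Proof of Proposition 5

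Suppose that $Y$ has a first zero $s_0$. By Lemma 6, $J(s_0)=H(s_0)>0$. Let $(s_0,s_2)$ be the maximal interval on which $Y$, $\xi$ and $J$ are positive. By Lemma 7,
$$J(s)\ge J(s_0)e^{(s-s_0)/4}\qquad\text{on }(s_0,s_2).$$

Suppose $s_2$ is finite. The inequality $Y'>-Y(1+hY)$ gives $Y(s_2)>0$. The inequality $W>0$ gives $\xi>KY/X$, so $\xi(s_2)>0$. Also $J(s_2)>0$. This contradicts maximality. Hence $s_2=\infty$ and $J\to\infty$.

Since $W+D\ge J$, (3.3) gives $\tau'\le1-(J-1)\tau$, so $\tau\to0$. Then
$$(1/Y)'=h-(1/\tau-1)(1/Y)$$
shows that $Y\to+\infty$.

Finally, $X'\ge X$ on $(s_0,\infty)$, so $X\ge A$ for large $s$. Then $Y'\ge kY^2-A-k$. If $k>0$, this makes $Y$ blow up at a finite value of $s$, which is impossible. So $k=0$. ∎

## 4. Proof of Theorem 2

Take $\ell=2/\gamma$. Then (3.1) holds, $k>0$, and $\theta=2/(\beta\gamma)\ge1$. By (2.2),
$$d=X(\theta-1+\nu kY),$$
so (H1) holds.

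To check (H2), let $s_0$ be the first zero of $Y$ and suppose $X(s_0)<A$. We need
$$\Phi(X,E):=X(\theta-1-\nu kE)+kE\ge0\qquad\text{on }(-\infty,s_0].$$
The function $\Phi$ is affine in $E$, and $\Phi(X,0)\ge0$.

**Case (a).** Here $\nu=0$, so $\Phi\ge0$.

**Case (b).** Since $f$ is nonincreasing, $E\le1$. Hence $X'\ge2\ell X>0$, and $X<A$ on $(-\infty,s_0]$. Since $\sigma\le0$, we have $2\ell\ge h$, and so
$$\Phi(X,1)=X(2\ell-1)+k\ge X(h-1)+k.$$
This is nonnegative if $h\ge1$. If $h<1$, it is at least
$$A(h-1)+k=A-4+(1-h)k\ge0.$$
Thus $\Phi\ge0$ for $0\le E\le1$.

**Case (c).** Put $c=\nu k/\theta=1-2\beta\in(0,1)$ and $B=k/c=\theta/\nu$. The hypotheses become
$$\nu\le\tfrac12,\qquad A\le B,\qquad A\le2(1-c)B.$$
The last one gives $c(A+k)\le(2c-c^2)B\le B$.

We claim that $cE<1$ on $(-\infty,s_0]$. If not, let $s_1<s_0$ be the last point at which $cE=1$. On $[s_1,s_0]$ we have $X'=\theta X(1-cE)\ge0$, so $X(s_1)<A$.

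Put $y=cE-1$, and let a dot denote $-d/ds$. Since $Z>0$,
$$\dot X=\nu BXy,\qquad \dot y=cV>By(2+y)+(A-X)(1+y).$$
In the region $\{y\ge0,\ X\le A+By/2\}$ these give
$$\dot y>\tfrac12By(3+y)\ge0,\qquad \dot X\le\tfrac14B^2y(2+y)<\tfrac12B\dot y .$$
The trajectory lies in this region at $s_1$, so it stays there for all $s\le s_1$. This contradicts $y\to c-1<0$ as $s\to-\infty$, and proves the claim.

It follows that $X$ increases on $(-\infty,s_0]$, so $X<A\le B$ there. Hence $\Phi(X,1/c)=B-X>0$, and $\Phi\ge0$ for $0\le E\le1/c$.

**Conclusion.** In all three cases Proposition 5 gives $Y<0$ on $\mathbb R$. Thus $Z$, and with it $f/U$, is strictly increasing.

Suppose that $Z\le A+k$ on $\mathbb R$. Then $Z'=hEZ$ gives $\int_0^\infty E\,ds<\infty$, and (2.2) gives $X\to\infty$. By (2.1), $E'\ge E(1-kE)$ for large $s$. So $E$ is bounded away from zero for large $s$, which contradicts its integrability. Hence $\lim f/U>1$. ∎

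## 5. Proofs of Theorems 1 and 4

Let $m=1$. We now take $\ell=1/2$, so that
$$X'=X,\qquad h=1+\frac\sigma2,\qquad A+2k=\frac{N-2}2 .$$
The sign of $Y$ does not depend on $\ell$. With $\xi=\xi_1$, (2.6) becomes
$$\xi'=\big(X-A+1-(2k+h)E\big)\xi+EP,\qquad P=\frac\omega h(1-hE)^2-\delta,\tag{5.1}$$
where
$$\delta=\frac\omega h-\psi(1)=(1-h)\Big(A+k+\frac kh\Big).$$

### 5.1. The case $\sigma\ge0$

For $\sigma=0$, rigidity statements like the next lemma go back to Bebernes and Eberly [1]; see also [2].

**Lemma 8.** *Let $A>0$, $k\ge0$, $h\ge1$ and $X'=X$. If a solution of (2.1), (2.3) has $Y<0$ on $\mathbb R$, then $h=1$ and $Y\equiv-1$.*

*Proof.* Here $\delta\le0$, so $P\ge0$. Let $\Omega>0$ be an integrating factor for (5.1), so that $(\Omega\xi)'=\Omega EP$. As $s\to-\infty$, the coefficient of $\xi$ in (5.1) tends to $1-A-2k-h<0$. Hence $\Omega\xi\to0$.

If $P\equiv0$, then $E\equiv1/h$ and $h=1$, as required. Otherwise $\xi>0$ for all large $s$. We show that this forces $V\to+\infty$, which contradicts $Y<0$.

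We have
$$(XE/Z)'=-X\xi/Z,$$
so $XE/Z$ eventually decreases to a limit $L\ge0$. Recall that $Z$ is increasing. If $L=0$ and $Z\to\infty$, then (2.1) gives
$$V\ge Z(1-XE/Z)-A-k\to+\infty.$$

In the remaining cases $Z/X$ is bounded for large $s$. This is clear if $Z$ is bounded. If $L>0$, integrate $(1/Z)'=-hE/Z\le-hL/X$ over $(s,\infty)$ to get $1/Z\ge hL/X$.

So $E=(XE/Z)(Z/X)$ is bounded. Then (5.1) gives $\xi'\ge\xi$ for large $s$. Thus $\xi\to+\infty$, and again $V\to+\infty$. ∎

Since $\beta=1/2$, Theorem 2(a) applies when $\gamma\le4$. Together with Lemma 8, it proves parts 1 and 2 of Theorem 1.

### 5.2. The case $\sigma<0$

Let $\gamma\le2$, and suppose that $f$ is a bounded profile. By Theorem 2(a), $E>0$ on $\mathbb R$. The smaller root $\lambda=\gamma/2$ of $\psi$ satisfies $h<\lambda\le1$. Put
$$g=hE,\qquad R=\frac VE=-\frac{g'}g,\qquad Q=hZ-X,\qquad A_1=A+\frac{2k}h\ge\frac12 .$$
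From (2.4) and (2.1),
$$V'=(X-A-2kE)V+EQ,\qquad Q'=Q+(g-1)hZ,\tag{5.2}$$
$$gR=Q+\delta-(g-1)\Big(X-A-\frac{k(g+1)}h\Big).\tag{5.3}$$

We first note that $\delta\ge1/4$. If $h\le1/2$, this follows from $\delta\ge(1-h)(A+2k)$. If $h>1/2$, then $A\ge4h>2$, so $1$ lies between the roots of $\psi$. Then $\psi(1)\le0$ and $\delta\ge\omega/h\ge1$.

**Step 1: $g\le1$ on $\mathbb R$.** Suppose not. As $s\to-\infty$, $g\to h<1$. Also $g>1$ cannot hold for all large $s$, because $(\log f)'=k(E-1)$ and $f$ is bounded. So $\{g>1\}$ has a bounded component. Let $s_2$ be its right endpoint, and let $g$ attain its maximum $g_1>1$ over this component at $s_1$.

At $s_1$ we have $V=0$ and $V'\ge0$, so $Q(s_1)\ge0$. By (5.2), on $[s_1,s_2]$ the function $Q$ is nonnegative and nondecreasing, and $V\ge0$. Evaluating (5.3) at $s_1$ gives
$$X(s_1)\ge A+\frac{k(g_1+1)}h+\frac\delta{g_1-1}\ge A_1+\frac\delta{g_1-1}.\tag{5.4}$$

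Let $\zeta=\xi/E=R-1+g$. By (5.3), $\zeta(s_2)=Q(s_2)+\delta\ge\delta$. We claim that
$$\zeta(s_2)+X(s_2)-A_1>1.\tag{5.5}$$
If $\zeta(s_2)\ge1$, this follows from (5.4). If $\zeta(s_2)<1$, then (5.3) and (5.4) give $R\le gR\le Q+\delta<1$ on $[s_1,s_2]$. So $Xg$ increases there, and
$$X(s_2)-A_1\ge g_1X(s_1)-A_1\ge(g_1-1)A_1+\delta+\frac{\delta}{g_1-1}\ge\delta+2\sqrt{\delta A_1}.$$
Since $2\delta+2\sqrt{\delta A_1}\ge\frac12+\frac1{\sqrt2}>1$, (5.5) follows.

By (5.1),
$$\zeta'=\zeta\Big(\zeta+X-A_1+\frac{2\omega}h(1-g)\Big)+\frac\omega h(1-g)^2-\delta,\qquad g'=g(g-1-\zeta).$$
While $\zeta\ge\delta$ and $g\le1$, the first equation gives
$$\zeta'\ge\zeta(\zeta+X-A_1-1).$$
While $\zeta>0$, the second equation preserves $g\le1$. By (5.5), it follows that $\zeta$ increases and $g\le1$ for all $s\ge s_2$. For large $s$ we then have $\zeta'\ge\zeta^2$. So $\zeta$ blows up at a finite value of $s$, which is impossible because $E>0$.

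**Step 2: $V\ge0$ and $E\le1$.** By Step 1, $E$ is bounded and $Q'\le Q$. So once $Q$ is negative, it stays negative.

Suppose $V(s_3)<0$. Integrate the first equation of (5.2) from $-\infty$, where its integrating factor tends to zero. This shows that $Q<0$ somewhere before $s_3$, and hence on $[s_3,\infty)$. Then $V$ stays negative, and $V'\le V$ for large $s$. So $V\to-\infty$, which contradicts the boundedness of $E$.

Thus $V\ge0$. So $E$ is nonincreasing, and $E\le1$.

**Step 3.** By (2.6) and $\psi(\lambda)=0$,
$$\xi_\lambda'=\big(X-A+\lambda-(2k+h)E\big)\xi_\lambda-E\big[(1-\lambda)X+\omega E(2\lambda-hE)\big].$$
The square bracket is positive, since $hE\le h<\lambda\le1$. Also $\xi_\lambda\to h-\lambda<0$ as $s\to-\infty$. Hence $\xi_\lambda<0$ on $\mathbb R$, and $\xi_\lambda'\le\xi_\lambda$ for large $s$. So $\xi_\lambda\to-\infty$. But Step 2 gives $\xi_\lambda\ge-\lambda$. This contradiction proves part 3 of Theorem 1.

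### 5.3. The last assertion of Theorem 1

It remains to match the existence results quoted in §1.2. Let $p>p_{JL}$.

If $\sigma\ge2$, a bounded nonconstant profile exists by [8]. If $0\le\sigma<2$ and $\gamma>4$, then $\chi(4)>0$. So $p<p_L(\sigma)$, and [12] or [8] applies.

If $\sigma<0$ and $\gamma>2$, then $\chi(2)>0$ and $a>4$. So $p<\overline{p_L}(\sigma)$, and
$$N=2+2(a+\mu)-a>2+\frac{4a-8}{\sigma+2}-a>\frac{2(2-\sigma)}{\sigma+2}.$$
Thus [8] applies again. ∎

### 5.4. Proof of Theorem 4

For a solution $w$ of (1.3), put $s=\ell^{-1}\log r$ and
$$X=\frac{\ell r^2}2,\qquad Y=-1-\frac{rw_r}2,\qquad Z=\frac{\ell r^2e^w}2.$$
These satisfy (2.1) and (2.3) with $k=0$, $A=\ell(N-2)$ and $h=2\ell$. Also $X'=2\ell X$.

The corresponding polynomial is $\chi(\lambda)=\lambda^2-(N-2)\lambda+2(N-2)$. It satisfies $\chi(2)=4$ and $\chi(4)=20-2N\le0$, so its smaller root $\gamma$ lies in $(2,4]$.

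With $\ell=2/\gamma$, condition (3.1) holds and $d\ge0$ everywhere. By Proposition 5, either $Y\to+\infty$ or $Y<0$ on $\mathbb R$. In the first case $rw_r\to-\infty$. In the second case, Lemma 8 with $\ell=1/2$ shows that $w$ is constant, so $w\equiv0$. ∎

## 6. Proof of Corollary 3

Let $\sigma=0$. A direct computation gives
$$-2(p-1)^2\beta^2\chi(2/\beta)=(N-10)(p-1)^2-6m(p-1)-(N-2)(m-1)^2-2m(m-1).$$
So $\chi(2/\beta)$ is positive for $p<p_{GV}$, zero at $p_{GV}$, and negative for $p>p_{GV}$. By (1.2), every $p\ge p_{GV}$ satisfies $p\ge p_{JL}$ and $\beta\gamma\le2$.

The quantity
$$\beta a=\frac{(N-2)(p-m)-4m}{2(p-1)}$$
increases with $p$ and equals $4$ at exactly one point $p_*$. Using $\nu\beta\mu=1-2\beta$, we find that at $p_*$
$$\beta=\frac{4\nu+2}{(N-2)\nu+4},\qquad \beta^2\chi(2/\beta)=2\beta\mu(\beta-2\nu).$$
The last expression is nonnegative exactly when $(1-\nu)^2\ge(N-1)\nu^2$, that is, when $m\le m_2$. Therefore
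$$m\le m_2\iff p_*\le p_{GV}\iff \beta a\ge4\ \text{ at }p=p_{GV}.$$

*Part 1.* If $m>m_2$ and $p_{JL}\le p\le p_{GV}$, then $\beta\gamma\le\beta a/2<2$. So for every $m>1$ we have $\beta\gamma\le2$ whenever $p\ge p^\sharp$, and Theorem 2(b) applies.

*Part 2.* Let $m\le m_2$ and $p=p_{GV}$. From $\chi(2/\beta)=0$ and $\beta a\ge4$,
$$2\beta^2\mu=\beta a(2-2\beta)-4\ge\beta a(1-2\beta)=\nu a\,\beta^2\mu .$$
Hence $\nu a\le2<\min\{4,1/\beta\}$. Also $m<2$. By continuity, condition (c) of Theorem 2 holds for all $p$ near $p_{GV}$.

*Part 3.* If $m\le(N-2)/(N-4)$, then $m<2$ and $\nu a<\nu(N-2)\le2$. So condition (c) holds for every $p\ge p_{GV}$. ∎
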